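\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathbf C}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H^{d-1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}

\title[Large deviations for the Cheeger constant]{Sharp large deviations for the Cheeger constant of supercritical percolation in all dimensions}
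\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cheeger constant of the largest cluster of supercritical percolation in a box of side $n$ is typically of order $1/n$. We determine the exponential rates of both of its tails, for every $d\ge2$ and every $p\in(p_c,1)$. The lower tail has speed $n^{(d-1)/d}$, which is neither surface nor volume order. Its rate is explicit, and it is caused by a single droplet hanging from one edge. The upper tail has surface order and is caused by a fracture of the box. Its rate is the value of a minimal partition problem that involves both the surface tension and the flow constant. We also show that large values of the relaxation time have a third speed, $n^{2(d-1)/(2d-1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cheeger constant of a finite graph measures its narrowest bottleneck, and through it the speed at which random walk mixes. For the giant cluster of supercritical percolation in a box of side $n$, it is of order $1/n$ \cite{bm,mr,pete}. Benjamini conjectured that it converges after rescaling. For a modified constant, in which edges leaving the box also count as boundary, this was proved by Biskup, Louidor, Procaccia and Rosenthal \cite{blpr} for $d=2$ and by Gold \cite{gold} for $d\ge3$. Gold \cite{gold2} treated the unmodified constant in the plane.

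The next question is how unlikely a deviation is \cite[Open problem (6)]{blpr}. Hirsch and Nam \cite{hn} answered it for a planar substitute, where the edge boundary of a set is replaced by the length of an open circuit around it. They found the orders of the tails, which are $e^{-\Theta(n)}$ or $e^{-\Theta(n^2)}$ depending on the regime. They left open the existence of exponential rates, the case $d\ge3$, and the behavior of the Cheeger constant.

In this paper we treat the unmodified Cheeger constant in every dimension, and we compute the rates of both tails. The outcome differs from the alternative between surface and volume order found in \cite{hn}. To lower the constant it suffices to attach about $n$ sites to the giant cluster by one edge. This costs only $\exp(-\Theta(n^{(d-1)/d}))$, and we prove that it is optimal. To raise the constant, the cheapest way is to break the box into pieces so that the largest piece is a better expander than the box. The main difficulty lies in this second case. The event requires good expansion at all scales, including next to the fractures, where the configuration is far from typical.

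Section \ref{sec:res} states the results. Sections \ref{sec:pre} and \ref{sec:iso} collect the tools from percolation and isoperimetry. The upper tail, the lower tail and the relaxation time are treated in Sections \ref{sec:up}, \ref{sec:low} and \ref{sec:rel}. Two renormalization lemmas are proved in Section \ref{sec:app}.

\section{Main results}\label{sec:res}

Fix $d\ge2$ and $p\in(p_c(d),1)$. Let $\theta$ be the density of the infinite cluster of bond percolation on $\Z^d$. Put $Q=(0,1)^d$ and $\Lambda_n=(\Z+\frac12)^d\cap nQ$, and consider percolation on the edges with both endpoints in $\Lambda_n$. Let $\cc_n$ be the largest cluster, with any rule for ties. For $U\subseteq\Lambda_n$, let $\partial U$ be the set of open edges with exactly one endpoint in $U$. The \emph{Cheeger constant} is
\[
\Phi_n:=\min\Big\{\frac{|\partial U|}{|U|}:\ U\subseteq\cc_n,\ 0<|U|\le\tfrac12|\cc_n|\Big\}.
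\]
A set attaining the minimum is an \emph{optimizer}.

Two norms on $\R^d$ enter the answer; both are defined in Section \ref{sec:norms}. The \emph{flow constant} $\nu(v)$ is the typical number of open edges per unit area in a minimal cut with normal $v$. The \emph{surface tension} $\tau(v)$ is the exponential cost per unit area of a closed surface with normal $v$. With $W=\{x:x\cdot v\le\tau(v)\text{ for all }v\}$ the Wulff crystal, set
\[
\kappa:=\frac d2\,|W|^{1/d}\,\theta^{-(d-1)/d}.
\]

For a norm $\rho$, a set $A\subseteq Q$ of finite perimeter and a Borel set $E\subseteq Q$, put
\[
P_\rho(A;E):=\int_{\partial^*A\cap E}\rho(v_A)\,d\HH,\qquad P_\rho(A):=P_\rho(A;Q).
\]
Here $\partial^*A$ is the reduced boundary and $v_A$ is its unit normal. We identify a set of finite perimeter with its set of density points. The continuum Cheeger constant of such a set $\Omega\subseteq Q$ is
\[
h(\Omega):=\inf_A\frac{P_\nu(A;\Omega)}{\min\{|A\cap\Omega|,|\Omega\setminus A|\}}.
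\]
A \emph{partition} $\PP=(\Omega_0,\dots,\Omega_k)$ is a finite partition of $Q$, up to null sets, into sets of finite perimeter. Its \emph{cost} is $\cS(\PP):=\frac12\sum_iP_\tau(\Omega_i)$. Define $t_*:=h(Q)/\theta\in(0,\infty)$ and
\begin{equation}\label{eq:J}
J(t):=\inf\big\{\cS(\PP):\ |\Omega_i|\le|\Omega_0|\text{ for all }i,\ \ h(\Omega_0)\ge\theta t\big\}.
\end{equation}
The function $J$ is nondecreasing. We write $J(t+)$ for its right limit.

\begin{maintheorem}\label{thm:main}
Let $d\ge2$ and $p\in(p_c,1)$.

1. For every $t\in(0,t_*)$,
\begin{equation}\label{eq:low}
\lim_{n\to\infty}\frac1{n^{(d-1)/d}}\log\P(n\Phi_n\le t)=-\kappa\,t^{-(d-1)/d}.
\end{equation}

2. For every $t>t_*$ we have $0<J(t)\le J(t+)<\infty$ and
\begin{equation}\label{eq:up}
-J(t+)\le\liminf_{n\to\infty}\frac{\log\P(n\Phi_n\ge t)}{n^{d-1}}\le\limsup_{n\to\infty}\frac{\log\P(n\Phi_n\ge t)}{n^{d-1}}\le-J(t).
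\end{equation}
In particular, the limit exists and equals $-J(t)$ for all but countably many $t$.
\end{maintheorem}

Thus $t_*$ is the almost sure limit of $n\Phi_n$. No law of large numbers for $\Phi_n$ is used as an input. The next theorem describes what causes each deviation.

\begin{maintheorem}\label{thm:geo}
1. Let $t\in(0,t_*)$ and $\e>0$. Conditionally on $n\Phi_n\le t$, with probability tending to one, every optimizer $U$ satisfies $|\partial U|=1$ and $n/t\le|U|\le(1+\e)n/t$.

2. Let $t>t_*$ and $I<\infty$. There is $\alpha>0$ such that, for large $n$,
\[
\P\big(n\Phi_n\ge t,\text{ and every cluster other than $\cc_n$ has at most $\alpha n^d$ sites}\big)\le e^{-In^{d-1}}.
\]
\end{maintheorem}

\begin{remark}[Comparison with the circuit constant]
The lower-tail rate does not vanish as $t\uparrow t_*$, because the droplet does not benefit from $t$ being close to the typical value. The surface-order upper tail agrees with the order predicted in \cite{hn}. However, \cite{hn} conditions on all clusters but one being of polylogarithmic size. By Theorem \ref{thm:geo}, under that conditioning the upper tail of $\Phi_n$ is smaller than any surface-order bound.
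\end{remark}

The bottleneck behind \eqref{eq:low} is too small to slow down the random walk. Let $\trel$ be the inverse spectral gap of the graph Laplacian on $\cc_n$. It is the best constant in
\[
\sum_{x\in\cc_n}(f(x)-\bar f)^2\le\trel\,D(f),\qquad D(f):=\sum_{\{x,y\}\subseteq\cc_n\text{ open}}(f(x)-f(y))^2,
\]
where $\bar f$ is the mean of $f$.

\begin{maintheorem}\label{thm:rel}
There are $c,C,t_1>0$ such that, for every $t\ge t_1$ and all large $n$,
\[
\exp\big(-C(tn^2)^{\frac{d-1}{2d-1}}\big)\le\P(\trel\ge tn^2)\le\exp\big(-c(tn^2)^{\frac{d-1}{2d-1}}\big).
\]
\end{maintheorem}

\subsection{Related works}

\subsubsection{Isoperimetry of clusters}
Procaccia and Rosenthal \cite{pr} bounded the variance of the Cheeger constant on the torus. Dembin \cite{dembin} proved convergence of the anchored isoperimetric profile. Pete \cite{pete} proved surface-order bounds for violations of the anchored isoperimetric inequality, and these were recently extended to all transitive graphs \cite{anch}. These results do not identify a large deviation rate for $\Phi_n$.

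\subsubsection{Surface tension and flows}
Surface-order large deviations for the shapes of clusters are due to Alexander, Chayes and Chayes \cite{acc} in the plane, and to Cerf \cite{cerf1,cerf} and Cerf and Pisztora \cite{cp} in higher dimensions. For minimal cuts, see \cite{ct,dt}. The covering and interface arguments of Section \ref{sec:cover} follow the method of these works, which was also used in \cite{gold,dembin}. We include proofs because we need both norms at once.

\subsubsection{Random walk}
The scale at which Poincar\'e inequalities start to hold on the cluster has stretched exponential tails \cite{barlow,mr}. To our knowledge, the optimal exponent in Theorem \ref{thm:rel} had not been identified.

\subsection{Further directions}
We do not know whether $J$ is continuous, and we do not identify the minimizers of \eqref{eq:J}. It would also be interesting to find the constant in Theorem \ref{thm:rel} and to extend that theorem to all $t$ above the typical value. We do not treat the modified constant of \cite{blpr,gold}.

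\subsection{Idea of proof}

\subsubsection{Lower bound on the upper tail}
We close the interfaces of a nearly optimal partition. The cluster in $\Omega_0$ then has no macroscopic bottleneck, but it may have many small ones along the fractures. We do not try to exclude them. We remove them all at once, by cutting off a set $R$ that minimizes $|\partial R|-t'|R|/n$. This resembles the trimming step in expander decompositions \cite{sw}. It closes only $\e n^{d-1}$ edges, but specifying these edges naively would cost an extra factor $\log n$ in the exponent. Minimality forces each of them to join two large clusters, and the number of such edges has a bounded exponential moment. This removes the logarithm.

\subsubsection{Upper bound on the upper tail}
Making minimal cuts atypically large has a volume-order cost. So if the largest cluster fills a region $\Omega_0$, then $n\Phi_n$ is at most about $h(\Omega_0)/\theta$, however irregular $\Omega_0$ is.

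\subsubsection{Lower tail}
One random variable $\EE$ with exponential tails controls the isoperimetry of the configuration at all scales above polylogarithmic ones. It shows that an optimizer has $O(n)$ sites and $O(1)$ boundary edges. The cheapest way to isolate such a set is to put one orthant of the Wulff crystal in a corner of the box, which gives $\kappa$.

\subsection{Notations}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $p$. The symbol $|\cdot|$ denotes cardinality, Lebesgue measure or Euclidean length. Lattice distances and diameters are in the $\ell^\infty$ norm. We write $\Per$ for Euclidean perimeter relative to the ambient box. Edges are regarded as segments in $\R^d$.

\section{Properties of supercritical percolation}\label{sec:pre}

\subsection{Flow constant and surface tension}\label{sec:norms}
For $\zeta\in(0,\frac12)$, $x\in\R^d$, a unit vector $v$ and $r>0$, the \emph{cylinder of aspect $\zeta$} is
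\[
Z(x,v,r):=\{x+y+sv:\ y\perp v,\ |y|\le(1-\zeta)r,\ |s|\le\zeta r\}.
\]
It lies inside the ball $B(x,r)$. A \emph{crossing} of $nZ$ is a curve in $nZ$ that runs along open edges from its top face to its bottom face. Let $T_n(Z)$ be the least number of edges whose closing destroys all crossings.

\begin{theorem}\label{thm:norms}
There are norms $\nu,\tau$, invariant under the symmetries of $\Z^d$, with the following property. Let $\e>0$ and let $\zeta$ be small enough in terms of $\e$. For every cylinder $Z$ of aspect $\zeta$, normal $v$ and base area $a$, there is $c=c(Z,\e)>0$ such that for large $n$,
\begin{gather}
\P\big(T_n(Z)\le(\nu(v)-\e)an^{d-1}\big)\le e^{-cn^{d-1}},\label{eq:F1}\\
\P\big(T_n(Z)\ge(\nu(v)+\e)an^{d-1}\big)\le e^{-cn^{d}},\label{eq:F2}\\
\big|\log\P(T_n(Z)=0)+\tau(v)an^{d-1}\big|\le\e an^{d-1}.\label{eq:F3}
\end{gather}
\end{theorem}

For $\nu$ and \eqref{eq:F1} see \cite{rt,zhang}, for \eqref{eq:F2} see \cite{theret}, and for $\tau$ and \eqref{eq:F3} see \cite{cerf}. These references use rectangular bases and pin the cut to the equator of the cylinder. To pass to the form above, pack the base with cubes of side $\sqrt\zeta\,r$, and close the edges that meet their lateral sides or the uncovered part of the base. This involves only $O(\sqrt\zeta)an^{d-1}$ deterministic edges.

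\subsection{Coarse graining}
Let $w$ be a large integer with $w^2\le n$. Divide $(0,n)$ into $N$ intervals of length $w$ or $w+1$. Their products are the \emph{blocks}. Two blocks are \emph{neighbors} if their closures meet, so each block is its own neighbor. For each block $B$, fix a cube $B^*\subseteq\Lambda_n$ of side $4w$ containing all neighbors of $B$.

Let $\LL$ be the set of sites whose cluster has diameter at least $w$. A site of $B$ lies in $\LL$ if and only if its cluster in $B^*$ has diameter at least $w$. For a small constant $c_1>0$, we call $B$
\begin{itemize}
\item \emph{regular} if $B^*$ has exactly one cluster of diameter at least $w$;
\item \emph{strong} if $|\LL\cap B'|\le\frac54\theta|B'|$ for each neighbor $B'$ and, after closing any set of at most $c_1w^{d-1}$ edges, $B^*$ has a cluster of diameter at least $w$ with at least $\frac34\theta|B'|$ sites in each neighbor $B'$;
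\item \emph{good} if it is regular and strong;
\item \emph{$\delta$-typical} if $\big||\LL\cap B|-\theta|B|\big|\le\delta|B|$.
\end{itemize}
These events depend only on edges within distance $6w$ of $B$. If $B$ and $B'$ are good neighbors, then the large cluster of $B^*$ contains $\LL\cap B$ and meets $\LL\cap B'$. Therefore
\begin{equation}\label{eq:glue}
\text{all sites of $\LL\cap(B\cup B')$ are connected within $B^*\cup B'^*$.}
\end{equation}

The following two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:block}
For a suitable $c_1$ and large $w$, a block fails to be regular, strong or $\delta$-typical with probability at most $e^{-cw}$, $e^{-cw^{d-1}}$ and $e^{-c(\delta)w^{d-1}}$ respectively.
\end{lemma}

\begin{lemma}\label{lem:contact}
The following hold for large $n$.

1. Let $X_n$ be the number of edges whose endpoints lie in two different clusters, each with at least $\sqrt n$ sites. Then $\E e^{c_2X_n}\le2$ for some $c_2>0$.

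2. Let $s\ge(\log n)^2$. With probability at least $1-e^{-s}$, any two sites at distance at most $s$ in a common cluster of size at least $\sqrt n$ are joined by an open path of length at most $Cs$.
\end{lemma}

Until the Appendix we take $w=\lceil(\log n)^2\rceil$. Define the \emph{energy}
\[
\EE:=w^{d-1}\,\#\{\text{blocks that are not strong}\}+w\,\#\{\text{blocks that are not regular}\}.
\]
Split the blocks into boundedly many classes, each with independent events. For small $c$, Lemma \ref{lem:block} bounds the exponential moment of each class by $(1+2e^{-cw})^{n^d}\le2$. H\"older's inequality gives
\begin{equation}\label{eq:energy}
\P(\EE\ge s)\le2e^{-cs}\qquad\text{for all }s\ge0.
\end{equation}

Similarly, for fixed $\delta$, more than $\delta N^d$ blocks fail to be $\delta$-typical with probability at most $e^{-c(\delta)N^d}$. Let $\UU_n$ be the event that at most $\delta_nN^d$ blocks fail to be $\delta_n$-typical. If $\delta_n\to0$ slowly enough, then $\P(\UU_n^c)\le\exp(-n^{d-1/2})$ for large $n$. Put
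\[
\GG_n(M):=\UU_n\cap\{\EE\le Mn^{d-1}\}.
\]

For $U\subseteq\Lambda_n$, let $[U]\subseteq Q$ be the union of the unit cubes centered at its sites, scaled by $1/n$. For each measurable $A\subseteq Q$, uniformly on $\UU_n$,
\begin{equation}\label{eq:equi}
|[\LL]\cap A|\to\theta|A|.
\end{equation}
For $U\subseteq\LL$ we measure closeness to $A$ by $d_n(U,A):=|[U]\,\triangle\,([\LL]\cap A)|$.

\begin{lemma}\label{lem:F}
For $U\subseteq\LL$, let $F=F(U)\subseteq nQ$ be the union of the blocks $B$ with $|U\cap B|>\frac12\theta|B|$. Then $|F|\le2|U|/\theta$ and
\begin{equation}\label{eq:FU}
\Per(F)\le C_0(|\partial U|+\EE),\qquad|U\triangle(\LL\cap F)|\le C_0w^d(|\partial U|+\EE).
\end{equation}
Consequently, if $|U|\le\theta n^d/4$, then
\begin{equation}\label{eq:iso}
|U|\le C(|\partial U|+\EE)^{d/(d-1)}+Cw^d(|\partial U|+\EE).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $|F|$ is immediate. Suppose $B$ is strong and $B^*$ contains at most $c_1w^{d-1}$ edges of $\partial U$. Close these edges. The cluster in the definition of a strong block is then either contained in $U$ or disjoint from $U$. In the first case all neighbors of $B$ lie in $F$, and in the second case none does. Hence at most $C(|\partial U|+\EE)/w^{d-1}$ blocks touch the relative boundary of $F$. This proves the perimeter bound.

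If $B$ is good and $B^*$ contains no edge of $\partial U$, then $U\cap B$ is either empty or equal to $\LL\cap B$. In the latter case $B\subseteq F$. At most $C(|\partial U|+\EE)$ blocks are not of this kind, which proves the second bound. Finally, \eqref{eq:iso} follows from the relative isoperimetric inequality for $F$ in $nQ$.
\end{proof}

\section{Isoperimetric inequalities}\label{sec:iso}

\subsection{Isoperimetry in $\R^d$}
We use standard facts on sets of finite perimeter \cite{maggi}. Families of bounded perimeter are compact in $L^1(Q)$, and $P_\rho(\cdot\,;O)$ is lower semicontinuous for open $O$. The relative isoperimetric inequality holds in $Q$. The Wulff inequality states that a set $E\subseteq\R^d$ of finite volume has $\tau$-perimeter at least $d|W|^{1/d}|E|^{(d-1)/d}$, with equality for dilates of $W$. Finally,
\begin{equation}\label{eq:ident}
2P_\nu(A;\Omega)=P_\nu(A\cap\Omega)+P_\nu(\Omega\setminus A)-P_\nu(\Omega).
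\end{equation}
By the relative isoperimetric inequality, every partition satisfies
\begin{equation}\label{eq:small}
\cS(\PP)\ge c\,\alpha^{-1/d}\sum_{i:\,|\Omega_i|\le\alpha}|\Omega_i|\qquad(0<\alpha\le\tfrac12).
\end{equation}

\begin{lemma}\label{lem:cont}
1. Every $A\subseteq Q$ satisfies $P_\tau(A)\ge\kappa(\theta|A|)^{(d-1)/d}-C|A|$.

2. For $t>t_*$ there is $c_t>0$ such that $h(\Omega)\ge\theta t$ implies $|\Omega|\le1-c_t$. Moreover $0<J(t)<\infty$.
\end{lemma}

\begin{proof}
1. Extend $A$ by reflections to a $2$-periodic set, and intersect it with a uniformly shifted cube of side $2$. The result has volume $2^d|A|$. Its expected $\tau$-perimeter in $\R^d$ is at most $2^dP_\tau(A)+C|A|$. Now apply the Wulff inequality.

2. Fix $A$ with $P_\nu(A)<\theta t\min\{|A|,1-|A|\}$. Since $P_\nu(A;\Omega)\le P_\nu(A)$, this set shows that $h(\Omega)<\theta t$ when $|\Omega|$ is close to $1$. So in \eqref{eq:J}, the pieces of volume at most $\frac12$ have total volume at least $c_t$. Then \eqref{eq:small} gives $J(t)>0$. The partition into $k^d$ equal cubes has $h(\Omega_0)=kh(Q)$, so $J(t)<\infty$.
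\end{proof}

The next two lemmas deal with the possible irregularity of $\Omega_0$.

\begin{lemma}\label{lem:smooth}
Let $A,\Omega\subseteq Q$ have finite perimeter and let $\e>0$. There is an open set $G\subseteq\R^d$ with smooth boundary $S$ such that
\[
|(G\triangle A)\cap\Omega|\le\e,\qquad P_\nu(G\cap Q;\Omega)\le P_\nu(A;\Omega)+\e.
\]
Moreover, $\HH$-almost every point of $S\cap\overline Q$ lies in $Q$ and has $\Omega$-density $0$ or $1$.
\end{lemma}

\begin{proof}
Let $u=1_{A\cap\Omega}-1_{\Omega\setminus A}$ on $\R^d$. Let $\varphi$ be a smooth radial probability density of compact support, and put $g_r=u*\varphi_r$, where $\varphi_r=r^{-d}\varphi(\cdot/r)$. By Jensen's inequality,
\[
\int_{\Omega\cap\{|g_r|<1/4\}}\nu(\nabla g_r)\,dx\le\int K_r\,d\nu(Du),\qquad
K_r(x):=\int\varphi(y)\,1_\Omega(x+ry)\,1_{\{|g_r(x+ry)|<1/4\}}\,dy.
\]
At $|Du|$-almost every $x$, the blow-up of $u$ takes two different values in $\{-1,0,1\}$ on two complementary half-spaces.

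If one value is $0$, then the limit of $|g_r(x+ry)|$ is at least $\frac12$ on the half-space occupied by $\Omega$. Hence $K_r(x)\to0$. If the values are $\pm1$, then $g_r(x+ry)\to2H(y\cdot v)-1$, where $v$ is a unit normal and $H$ is the distribution function of a marginal of $\varphi$. Under $\varphi$ this limit is uniform on $[-1,1]$, so $\limsup K_r(x)\le\frac14$. The points of this second type have total $\nu(Du)$-mass $2P_\nu(A;\Omega)$.

The left side above is thus at most $\frac12(P_\nu(A;\Omega)+\e)$ for small $r$. By the coarea formula, $G=\{g_r>s\}$ satisfies the perimeter bound for a set of levels $s\in(-\frac14,\frac14)$ of positive measure. Almost every level is regular and has the last property in the statement. The volume bound holds for small $r$ because $g_r\to u$ in $L^1$.
\end{proof}

The \emph{interface} of a partition is $\Sigma=Q\cap\bigcup_i\partial^*\Omega_i$. Braides, Conti and Garroni \cite{bcg} proved that every partition is the $L^1$ limit of polyhedral partitions along which each $P_\rho(\Omega_i)$ converges, for every norm $\rho$.

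\begin{lemma}\label{lem:poly}
Let $\PP$ be a partition with $h(\Omega_0)\ge\theta t$, and let $M',\e>0$. There is a polyhedral partition $\PP'$, with interface $\Sigma'$, such that $|\Omega_i\triangle\Omega_i'|\le\e$ for all $i$, $\cS(\PP')\le\cS(\PP)+\e$, and the following holds. For all small $\beta>0$, the open set $O_\beta=\{x\in\Omega_0':\operat\orname{dist}(x,\Sigma')>\beta\}$ satisfies
\[
P_\nu(A;O_\beta)\ge\theta t\min\{|A\cap\Omega'_0|,|\Omega_0'\setminus A|\}-\e\qquad\text{whenever }\Per(A)\le M'.
\]
\end{lemma}

\begin{proof}
Let $\PP^j$ be the polyhedral approximations. Suppose that $\Per(A_j)\le M'$ and $A_j\to A$. By \eqref{eq:ident}, lower semicontinuity and $P_\nu(\Omega_0^j)\to P_\nu(\Omega_0)$,
\[
\liminf_jP_\nu(A_j;\Omega^j_0)\ge P_\nu(A;\Omega_0)\ge\theta t\min\{|A\cap\Omega_0|,|\Omega_0\setminus A|\}.
\]
By compactness, for large $j$ the desired inequality holds for $\PP'=\PP^j$, with $\Omega_0'$ in place of $O_\beta$ and with error $\e/2$. Fix such a $j$. The sets $O_\beta$ increase to $\Omega_0'$ up to an $\HH$-null set. So if $A_i\to A$ and $\beta_i\to0$, then $\liminf_iP_\nu(A_i;O_{\beta_i})\ge P_\nu(A;\Omega_0')$. A second use of compactness concludes the proof.
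\end{proof}

\subsection{Covering an interface}\label{sec:cover}
Let $\PP$ have interface $\Sigma$ with unit normal $v(x)$. Let $O\subseteq Q$ be open and $0<\eta<\zeta$. For $\HH$-almost every $x\in\Sigma\cap O$ and all small $r$, the closed ball $B(x,r)$ lies in $O$ and has two properties:
\begin{enumerate}
\item[(a)] its halves on the two sides of $x+v(x)^\perp$ lie in two different pieces, up to volume $\eta r^d$;
\item[(b)] for $\rho\in\{|\cdot|,\nu,\tau\}$, the integral $\int_{\Sigma\cap B(x,r)}\rho(v)\,d\HH$ differs by at most $\eta r^{d-1}$ from $\rho(v(x))$ times the area of a disc of radius $r$.
\end{enumerate}
By the Vitali--Besicovitch theorem, finitely many disjoint such balls $B(x_l,r_l)$ cover $\Sigma\cap O$ up to area $\eta$. We may impose any further condition that holds for almost every $x$ and all small $r$.

Put $v_l=v(x_l)$. We call the cylinders $Z_l=Z(x_l,v_l,r_l)$ of aspect $\zeta$ a \emph{cover} of $\Sigma\cap O$. Their base areas $a_l$ satisfy
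\begin{equation}\label{eq:cover}
\sum_l\rho(v_l)a_l=\int_{\Sigma\cap O}\rho(v)\,d\HH+O(\zeta),
\end{equation}
where the implied constant depends on the area of $\Sigma$.

Suppose now that $\Sigma$ is polyhedral or smooth and that $O=Q$. We then also require that $\overline\Sigma$ is, in each ball, a graph of slope at most $\eta$ over the tangent plane. Let $\Gamma_n$ be the set of edges that meet the lateral side of some $nZ_l$ or the set $n(\overline\Sigma\setminus\bigcup_lZ_l)$. Then $|\Gamma_n|=O(\zeta)n^{d-1}$. A path avoiding $\Gamma_n$ enters and leaves cylinders only through their tops and bottoms, and it cannot change piece outside the cylinders. Therefore:
\begin{enumerate}
\item[(W)] If an open path avoids $\Gamma_n$, contains no crossing of any $nZ_l$, and has both endpoints outside the cylinders, then its endpoints lie in the same piece.
\end{enumerate}

\begin{lemma}\label{lem:interface}
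Given a cover, there is $\delta>0$ such that the following holds for large $n$. Let $(U_i)$ be a partition of $\LL$ with $d_n(U_i,\Omega_i)\le\delta$ for all $i$. For each $l$ there is a set $Y_l$ of at most $C\eta\zeta^{-1}a_ln^{d-1}$ edges such that every crossing of $nZ_l$ uses an edge of $Y_l\cup\bigcup_i\partial U_i$. The set $Y_l$ lies within distance $3$ of two horizontal sections of $nZ_l$ at integer heights.
\end{lemma}

\begin{proof}
Let $\Omega_i$ be the piece that nearly contains the lower half of the ball. Call a site of the dilated ball \emph{wrong} if it lies in $U_i$ and in the upper half, or in $\LL\setminus U_i$ and in the lower half. By (a), for small $\delta$ there are at most $C\eta(r_ln)^d$ wrong sites.

By averaging, there are sections of $nZ_l$ at an integer height greater than $1$ and at an integer height less than $-1$ with at most $C\eta\zeta^{-1}a_ln^{d-1}$ wrong sites within distance $1$. Let $Y_l$ consist of the edges at these wrong sites. A crossing has diameter greater than $w$, so its sites lie in $\LL$. If it avoids $Y_l$, it visits a site outside $U_i$ near the upper section and a site of $U_i$ near the lower one. Hence it uses an edge of $\partial U_i$.
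\end{proof}

\subsection{Isoperimetry in $\Lambda_n$}

\begin{proposition}[Cost of a partition]\label{prop:cost}
Let $\PP$ be a partition and $\e>0$.

1. There is $\delta>0$ such that, for large $n$, with probability at least $1-e^{-(\cS(\PP)-\e)n^{d-1}}$ there is no partition $(U_i)$ of $\LL$ into unions of clusters with $d_n(U_i,\Omega_i)\le\delta$ for all $i$.

2. If $\PP$ is polyhedral and $\beta>0$, there are events $\DD_n$ with $\P(\DD_n)\ge e^{-(\cS(\PP)+\e)n^{d-1}}$ for large $n$. They depend only on edges within distance $\beta n$ of $n\Sigma$. On $\DD_n$, sites that lie in different pieces and farther than $\beta n$ from $n\Sigma$ are not connected.
\end{proposition}

\begin{proof}
1. Take a cover of $\Sigma$ with $\zeta$ small and $\eta\ll\zeta$. Suppose that $(U_i)$ exists. Since $\partial U_i=\emptyset$, for each $l$ closing some set $Y_l$ as in Lemma \ref{lem:interface} makes $T_n(Z_l)=0$. For different $l$, the events that such a set exists are independent.

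Once the two heights are chosen, $Y_l$ is a subset of a given set of $Ca_ln^{d-1}$ edges. For a fixed $Y_l$, the probability is at most $(1-p)^{-|Y_l|}\P(T_n(Z_l)=0)$. By \eqref{eq:F3} and a union bound, the $l$th event has probability at most $\exp(-(\tau(v_l)-\e')a_ln^{d-1})$, where $\e'\to0$ as $\zeta\to0$ and $\eta/\zeta\to0$. Now use \eqref{eq:cover}.

2. Take a cover with $\zeta$ small and radii less than $\beta/2$. Let $\DD_n$ be the event that $\Gamma_n$ is closed and $T_n(Z_l)=0$ for all $l$. The probability bound follows from the FKG inequality, \eqref{eq:F3} and \eqref{eq:cover}. The separation property is (W).
\end{proof}

\begin{proposition}[No macroscopic bottleneck]\label{prop:weak}
Let $\Omega\subseteq Q$ be polyhedral, let $O\subseteq Q$ be open, and let $M\ge t>0$ and $\e>0$. Suppose that
\[
P_\nu(A;O)\ge\theta t\min\{|A\cap\Omega|,|\Omega\setminus A|\}-\e\qquad\text{whenever }\Per(A)\le2C_0M.
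\]
Then there are events $\TT_n$, depending only on edges in $nO$, with $\P(\TT_n^c)\le e^{-c'n^{d-1}}$ for some $c'>0$ and with the following property. For large $n$, on $\TT_n\cap\GG_n(M)$, every $U\subseteq\LL$ satisfies
\begin{equation}\label{eq:weak}
|\partial U|\ge\frac tn\min\{|U\cap V|,|V\setminus U|\}-4\e n^{d-1},\qquad V:=\LL\cap n\Omega.
\end{equation}
\end{proposition}

\begin{proof}
For each $A$ with $\Per(A)\le2C_0M$, take a cover of $\partial^*A\cap O$ with $\eta\ll\zeta\ll1$. Let $\delta(A)\le\e/t$ be as in Lemma \ref{lem:interface} for the partition $(A,Q\setminus A)$. That lemma shows that if $d_n(U,A)\le\delta(A)$, then $\sum_lT_n(Z_l)\le|\partial U|+\sum_l|Y_l|$. By \eqref{eq:F1} and \eqref{eq:cover}, on an event of the required kind, every such $U$ satisfies
\[
|\partial U|\ge(P_\nu(A;O)-\e)n^{d-1}.
\]
Cover the compact family of sets $A$ by finitely many $L^1$ balls of radii $\delta(A)/2$. Let $\TT_n$ be the intersection of the corresponding events.

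We may assume that $|\partial U|\le Mn^{d-1}$, since otherwise \eqref{eq:weak} is trivial. By \eqref{eq:FU}, the set $F(U)/n$ belongs to the compact family, and $d_n(U,F(U)/n)=o(1)$. So $d_n(U,A)\le\delta(A)$ for one of the finitely many centers $A$. By \eqref{eq:equi},
\[
n^{-d}\min\{|U\cap V|,|V\setminus U|\}\le\theta\min\{|A\cap\Omega|,|\Omega\setminus A|\}+\e/t+o(1).
\]
The hypothesis now gives \eqref{eq:weak}.
\end{proof}

\begin{proposition}[Existence of a cut]\label{prop:cut}
Let $\Omega\subseteq Q$ have finite perimeter and positive volume, with $h(\Omega)<\theta t$. There are $\delta,c'>0$ such that, for large $n$,
\[
\P\big(\UU_n,\ \cc_n\subseteq\LL,\ d_n(\cc_n,\Omega)\le\delta,\ n\Phi_n\ge t\big)\le e^{-c'n^d}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:smooth} there is a smooth set $G$ as in that lemma with
\begin{equation}\label{eq:Gcut}
P_\nu(G\cap Q;\Omega)<\theta t\min\{|G\cap\Omega|,|\Omega\setminus G|\}.
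\end{equation}
Fix a small $\e>0$. Take a cover of $S\cap Q$ with $\eta\ll\zeta\ll1$ and with cylinders of total volume at most $\e$. We may require each ball to be of one of two types:
\begin{itemize}
\item the area of $(S\setminus\Omega)\cap B(x_l,r_l)$ is at most $\eta r_l^{d-1}$;
\item the volume of $\Omega\cap B(x_l,r_l)$ is at most $\eta r_l^d$.
\end{itemize}

In each cylinder of the first type, close a minimal cut. By \eqref{eq:F2}, outside an event of probability $e^{-c'n^d}$, these cuts have at most $(P_\nu(G\cap Q;\Omega)+\e)n^{d-1}$ edges in total. A cylinder of the second type contains at most $C\eta(r_ln)^d$ sites of $\cc_n$ if $\delta$ is small. So some horizontal section has at most $C\eta\zeta^{-1}a_ln^{d-1}$ such sites within distance $1$. Close the edges at these sites, which destroys all crossings in $\cc_n$. Finally, close $\Gamma_n$.

Let $U$ be the set of sites of $\cc_n$ that are still connected to a site of $nG$ outside the cylinders. In the original configuration, $|\partial U|\le(P_\nu(G\cap Q;\Omega)+2\e)n^{d-1}$. By (W), $U$ agrees with $\cc_n\cap nG$ outside the cylinders. By \eqref{eq:equi}, for small $\delta$,
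\[
|U|\ge(\theta|G\cap\Omega|-2\e)n^d,\qquad|\cc_n\setminus U|\ge(\theta|\Omega\setminus G|-2\e)n^d.
\]
For small $\e$, \eqref{eq:Gcut} gives $n\Phi_n<t$.
\end{proof}

We finally record how these local estimates combine. Fix $k$, and let $E_n$ be events. Suppose that each configuration in $E_n$ comes with a partition $(U_0,\dots,U_k)$ of $\LL$ into unions of clusters. Call a tuple $(\Omega_i)$ of sets of finite perimeter a \emph{limit} if, along a subsequence, there are configurations in $E_n\cap\UU_n$ with $d_n(U_i,\Omega_i)\to0$ for all $i$. By \eqref{eq:equi}, every limit is a partition, and $|U_i|/n^d\to\theta|\Omega_i|$ along that subsequence.

\begin{lemma}\label{lem:compact}
Let $I<\infty$. Suppose that every limit $\PP$ either has $\cS(\PP)\ge I$, or admits $\delta,c'>0$ such that
\[
\P\big(E_n,\ \UU_n,\ d_n(U_i,\Omega_i)\le\delta\text{ for all }i\big)\le e^{-c'n^d}\qquad\text{for large }n.
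\]
Then $\limsup n^{1-d}\log\P(E_n)\le-I$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} we may assume $E_n\subseteq\GG_n(M)$ for a large $M$. By \eqref{eq:FU}, the tuples $(F(U_i)/n)_i$ lie in a fixed compact set, and $d_n(U_i,F(U_i)/n)\to0$ uniformly. Their accumulation points as $n\to\infty$ form a compact set of limits.

Fix $\e>0$. By the hypothesis and Proposition \ref{prop:cost}, each accumulation point has an $L^1$ neighborhood that contains the tuple with probability at most $e^{-(I-\e)n^{d-1}}$. Finitely many of these neighborhoods contain all tuples for large $n$. A union bound concludes the proof.
\end{proof}

\section{Upper tail large deviations}\label{sec:up}

\subsection{Lower bound on the upper tail}
The lower bound in \eqref{eq:up} follows from the next proposition.

\begin{proposition}
For $0<t'<t$ we have $\liminf n^{1-d}\log\P(n\Phi_n\ge t')\ge-J(t)$.
\end{proposition}

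\begin{proof}
Fix $\gamma\in(0,1)$ and a partition $\PP$ as in \eqref{eq:J} with $\cS(\PP)<J(t)+\gamma$. We may assume that $|\Omega_i|<|\Omega_0|$ for all $i\ge1$. Indeed, we can split off from each such piece its intersection with a tiny ball, at an arbitrarily small cost. Choose $M\ge t$ with $\P(\GG_n(M)^c)\le e^{-(J(t)+5)n^{d-1}}$ for large $n$.

Let $\e>0$ be small. Below, implied constants depend on $t,t'$ and $\PP$, but not on $\e$. Apply Lemma \ref{lem:poly} with $M'=2C_0M$. Take $\beta$ so small that the $\beta$-neighborhood of $\Sigma'$ has volume less than $\e$.

Let $\DD_n$ be given by Proposition \ref{prop:cost} for $\PP'$. Let $\TT_n$ be given by Proposition \ref{prop:weak} for $\Omega_0'$ and $O_\beta$. These two events are independent. So $E_n:=\DD_n\cap\TT_n\cap\GG_n(M)$ satisfies
\begin{equation}\label{eq:En}
\P(E_n)\ge\exp\big(-(J(t)+\gamma+3\e)n^{d-1}\big).
\end{equation}
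We transform each configuration of $E_n$ into one with $n\Phi_n\ge t'$.

\medskip
\textbf{Step 1. A cluster without macroscopic bottleneck.}
Put $V=\LL\cap n\Omega_0'$. By \eqref{eq:weak}, every union of clusters of $\LL$ contains either $O(\e)n^d$ sites of $V$ or all but $O(\e)n^d$ of them. Adding the clusters one at a time, we find a single cluster $\cc$ with $|V\setminus\cc|=O(\e)n^d$.

On $\DD_n$, each cluster lies in one piece, apart from its sites within distance $\beta n$ of $n\Sigma'$. Hence $|\cc\setminus V|=O(\e)n^d$, and so $|\cc|=(\theta|\Omega_0|+O(\e))n^d$. Every other cluster has at most $(\theta\max_{i\ge1}|\Omega_i|+O(\e))n^d$ sites. Moreover, \eqref{eq:weak} gives
\begin{equation}\label{eq:weakC}
|\partial U|\ge\frac tn|U|-O(\e)n^{d-1}\qquad\text{for all }U\subseteq\cc\text{ with }|U|\le\tfrac12|\cc|.
\end{equation}

\medskip
\textbf{Step 2. Removing the small bottlenecks.}
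Let $R$ minimize
\[
f(R):=|\partial R|-t'|R|/n\qquad\text{over }R\subseteq\cc\text{ with }|R|\le\tfrac12|\cc|.
\]
Since $f(R)\le f(\emptyset)=0$, \eqref{eq:weakC} shows that $|R|=O(\e)n^d$ and $|\partial R|=O(\e)n^{d-1}$.

The function $f$ is additive over the open components of $R$. By minimality, each component $R'$ has $f(R')\le0$. Since $\cc$ is connected, $|\partial R'|\ge1$. Therefore
\begin{equation}\label{eq:big}
\text{each component of $R$ has at least $n/t'$ sites.}
\end{equation}

Put $G=\cc\setminus R$. For $A\subseteq G$, let $\partial_GA$ be the set of open edges between $A$ and $G\setminus A$. We claim that $|\partial_GA|\ge t'|A|/n$ whenever $|A|\le|G|/2$. If $|A|+|R|\le|\cc|/2$, this follows from
\[
0\le f(R\cup A)-f(R)\le|\partial_GA|-t'|A|/n.
\]
Otherwise $|A|\ge|\cc|/4$. Then, by \eqref{eq:weakC} and for small $\e$,
\[
|\partial_GA|\ge|\partial A|-|\partial R|\ge t|A|/n-O(\e)n^{d-1}\ge t'|A|/n.
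\]

In particular $G$ is connected. Close the edges of $\partial R$. In the new configuration $G$ is a cluster, and by Step 1 it is the largest one if $\e$ is small. Thus $n\Phi_n\ge t'$.

\medskip
\textbf{Step 3. The price of the removal.}
We have closed at most $j=O(\e)n^{d-1}$ edges. By \eqref{eq:big}, each of them is counted by $X_n$ in the new configuration. So the old configuration is recovered by opening at most $j$ of these $X_n$ edges. Put $q=p/(1-p)$ and fix $0<\lambda<\min\{q,c_2\}$. Since
\[
\sum_{i\le j}\binom{X_n}iq^i\le(q/\lambda)^j(1+\lambda)^{X_n},
\]
H\"older's inequality and Lemma \ref{lem:contact} give
\[
\P(E_n)\le(q/\lambda)^j\,\E\big[e^{\lambda X_n};\,n\Phi_n\ge t'\big]\le2(q/\lambda)^j\,\P(n\Phi_n\ge t')^{1-\lambda/c_2}.
\]
Combine this with \eqref{eq:En}. Let $n\to\infty$, then $\e\to0$, then $\lambda\to0$, and finally $\gamma\to0$.
\end{proof}

\subsection{Upper bound on the upper tail}

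\begin{proof}[Proof of the upper bound in \eqref{eq:up}]
Let $E_n=\{n\Phi_n\ge t\}$, and fix a small $\alpha>0$. Group the clusters of $\LL$ into classes of size at most $\max\{|\cc_n|,\alpha n^d\}$, taking $U_0=\cc_n$ when $|\cc_n|>\alpha n^d$. Merge classes for as long as this size bound allows. We obtain a partition $(U_0,\dots,U_k)$ of $\LL$, possibly with empty classes, where $k$ depends only on $\alpha$.

Every limit satisfies $|\Omega_i|\le\max\{|\Omega_0|,\alpha/\theta\}$ for all $i$. There are three cases.
\begin{itemize}
\item If $|\Omega_0|\le\alpha/\theta$, then \eqref{eq:small} gives $\cS(\PP)\ge c\alpha^{-1/d}$. This exceeds $J(t)$ for small $\alpha$.
\item If $|\Omega_0|>\alpha/\theta$ and $h(\Omega_0)\ge\theta t$, then $\cS(\PP)\ge J(t)$ by definition.
\item If $|\Omega_0|>\alpha/\theta$ and $h(\Omega_0)<\theta t$, then $U_0=\cc_n$ on $\UU_n$ whenever $d_n(U_0,\Omega_0)$ is small and $n$ is large. So Proposition \ref{prop:cut} applies.
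\end{itemize}
Lemma \ref{lem:compact} with $I=J(t)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}, part 2]
On the event in the statement, we can choose all classes other than $U_0$ to have at most $\alpha n^d$ sites. The first and third cases above are unchanged. In the second case, $|\Omega_0|\le1-c_t$ by Lemma \ref{lem:cont}, and the other pieces have volume at most $\alpha/\theta$. Then \eqref{eq:small} gives $\cS(\PP)\ge c\,c_t\alpha^{-1/d}$. Choose $\alpha$ so small that the costs in the first two cases exceed $I+1$, and apply Lemma \ref{lem:compact}.
\end{proof}

\section{Lower tail large deviations}\label{sec:low}

Throughout this section we write $s_n=n^{(d-1)/d}$.

\subsection{Lower bound on the lower tail}
Fix $t,\e>0$. One orthant of a dilate of $W$, of volume $1/(\theta t)$, has $\tau$-perimeter $\kappa t^{-(d-1)/d}$ inside the open orthant. Approximate a slightly larger dilate by a convex polytope that is symmetric under the coordinate reflections. We obtain a polytope whose positive orthant $\Omega$ has $\theta|\Omega|>1/t$ and relative $\tau$-perimeter at most $\kappa t^{-(d-1)/d}+\e$.

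Choose $L$ with $2\Omega\subseteq(0,L)^d$. Put $m=\lfloor Ln^{1/d}\rfloor$ and $r=m/L$. Apply the second part of Proposition \ref{prop:cost} in $\Lambda_m\subseteq\Lambda_n$ to $\Omega/L$ and its complement. For any small $\beta>0$, we get an event $\DD$ with
\[
\P(\DD)\ge\exp\big(-(\kappa t^{-(d-1)/d}+3\e)s_n\big).
\]
It depends only on edges in the shell $(1+\beta)r\Omega\setminus(1-\beta)r\Omega$, and it disconnects the two sides of this shell.

Consider the blocks of $\Lambda_n$ at distance more than $10w$ from the shell. By Lemma \ref{lem:block}, with probability tending to one, all of them are good and $\beta$-typical. This event is independent of $\DD$. The inner blocks form a connected set, and so do the outer blocks. By \eqref{eq:glue}, for small $\beta$ there is an inner cluster with at least $n/t$ sites. There is also an outer cluster that contains all but $O(n)$ sites of $\LL$. These two clusters are distinct, and their distance is $O(\beta r)$.

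Take a lattice path of length $O(\beta r)$ between them, determined by its endpoints. Open its edges one at a time until the two clusters become connected. The last edge opened is then a bridge of the largest cluster. The side $U$ containing the inner cluster has $n/t\le|U|\le O(n)+O(rw^d)$. Hence $n\Phi_n\le t$.

This modification loses a factor of at most $n^{2d}e^{O(\beta r)}$ in probability. Since $r=O(s_n)$, letting $\beta\to0$ and then $\e\to0$ proves the lower bound in \eqref{eq:low}.

\subsection{Upper bound on the lower tail}
We first estimate the probability of a droplet with about $n$ sites. Its parts may be far from each other, so Lemma \ref{lem:compact} does not apply directly.

\begin{lemma}\label{lem:drop}
Let $0<a<b$. The probability that some union of clusters $U\subseteq\LL$ has $an\le|U|\le bn$ is at most $\exp(-(\kappa a^{(d-1)/d}+o(1))s_n)$.
\end{lemma}

\begin{proof}
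\textbf{Step 1. One cube.}
Let $0<\alpha<\alpha_0$, and let $\LL_m$ be the set $\LL$ for the box $\Lambda_m$. Apply Lemma \ref{lem:compact} to the partition $(U,\LL_m\setminus U)$, and use the first part of Lemma \ref{lem:cont}. The probability that a union of clusters $U\subseteq\LL_m$ has $\alpha m^d\le|U|\le\alpha_0m^d$ is then at most
\begin{equation}\label{eq:one}
\exp\big(-(\kappa-C\alpha_0^{1/d}-o(1))\,\alpha^{(d-1)/d}m^{d-1}\big)\qquad\text{as }m\to\infty.
\end{equation}

\medskip
\textbf{Step 2. Reduction to boundedly many cubes.}
By \eqref{eq:energy} we may assume $\EE\le Ms_n$ for a large $M$. By Lemma \ref{lem:F}, the set $F=F(U)$ has volume at most $2bn/\theta$ and perimeter at most $C_0Ms_n$. It contains all but $o(n)$ sites of $U$.

Let $\e>0$, let $L$ be large, and put $m=\lfloor Ln^{1/d}\rfloor$. In each coordinate, divide $(0,n)$ into intervals of length $m$ and one shorter gap. The gap has at least $n/m$ disjoint possible positions, so we can place it to contain $o(n)$ sites of $U$. This gives disjoint cubes $K_i$ of side $m$ that cover all but $o(n)$ sites of $U$.

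For large $L$, the set $F$ fills less than half of each cube. The relative isoperimetric inequality gives $\sum_i|F\cap K_i|^{(d-1)/d}\le CMs_n$. So the cubes with $|F\cap K_i|\le\eta n$ contain at most $CM\eta^{1/d}n$ sites of $F$ in total. Fix $\eta$ so that this is at most $\e n$. The number of other cubes is at most $k:=\lceil2b/(\theta\eta)\rceil$.

In each of these cubes, $U\cap K_i$ is a union of clusters of $K_i$. Its sites at distance more than $w$ from the boundary of $K_i$ lie in the set $\LL_m$ of that cube. The remaining sites number $o(n)$. Rounding down, we find multiples $a_i$ of $\e/k$ with $\sum_ia_i\ge a-3\e$, such that $K_i$ contains a union of clusters in its set $\LL_m$ with size between $a_in$ and $bn$.

There are polynomially many choices for the cubes and the numbers $a_i$. Disjoint cubes are independent. Apply \eqref{eq:one} with $\alpha_0=2b/L^d$, and use $\sum_ia_i^{(d-1)/d}\ge(a-3\e)^{(d-1)/d}$. Letting $\e\to0$ and $L\to\infty$ concludes the proof.
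\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:low} and of Theorem \ref{thm:geo}, part 1]
Let $t<t_*$ and $a\ge1/t$. We show that
\begin{equation}\label{eq:opt}
\P\big(n\Phi_n\le t,\text{ and some optimizer has at least $an$ sites}\big)\le\exp\big(-(\kappa a^{(d-1)/d}+o(1))s_n\big).
\end{equation}
Let $n\Phi_n\le t$ and let $U$ be an optimizer. Each open component of $U$ is also an optimizer and has at least one boundary edge. So each component has at least $n/t$ sites. In particular $U\subseteq\cc_n\subseteq\LL$.

Apply Proposition \ref{prop:weak} with $\Omega=O=Q$, with $t_*$ in place of $t$, and with a small $\e$. By \eqref{eq:energy}, for large $M$ we may assume that $\TT_n\cap\UU_n$ occurs and that $\EE\le Ms_n$. Since $|U|\le|\LL\setminus U|$ and $|\partial U|\le t|U|/n$, \eqref{eq:weak} gives $|U|\le4\e n^d/(t_*-t)$.

Now insert $|\partial U|\le t|U|/n$ into \eqref{eq:iso}. The terms containing $|\partial U|$ are at most
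\[
C\,t^{d/(d-1)}\big(|U|/n^d\big)^{1/(d-1)}|U|+Ctw^d|U|/n,
\]
which is at most $|U|/2$ for small $\e$ and large $n$. Hence
\[
|U|\le C\EE^{d/(d-1)}+Cw^d\EE\le bn
\]
for a constant $b=b(M)>a$. It follows that $|\partial U|\le tb$.

Closing the edges of $\partial U$ turns $U$ into a union of clusters, each with at least $n/t$ sites. This changes the probability by at most a polynomial factor. Lemma \ref{lem:drop} now gives \eqref{eq:opt}.

Taking $a=1/t$ proves the upper bound in \eqref{eq:low}. Taking $a=(1+\e)/t$ and comparing with the lower bound gives the size estimate in Theorem \ref{thm:geo}. For $\e<1$ that estimate forces $|\partial U|\le t|U|/n<2$.
\end{proof}

\section{Relaxation time}\label{sec:rel}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Put $\ell_0=(tn^2)^{(d-1)/(2d-1)}$, and note that $\ell_0=o(n)$.

\medskip
\textbf{Lower bound.}
Let $\ell=\lceil C_1\ell_0\rceil$. Take a cube $K$ of side $\lceil\ell^{1/(d-1)}\rceil$ in the middle of $\Lambda_n$. Take a straight path of $\ell$ edges that leaves $K$ perpendicularly from the center of a face. Open this path. Close all other edges that leave $K$ or touch an interior vertex of the path. This has probability at least $e^{-C\ell}$.

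Independently, with probability tending to one, all blocks at distance more than $10w$ from the prescribed edges are good. By \eqref{eq:glue} there is then a cluster in $K$ with at least $c\ell^{d/(d-1)}$ sites, and a cluster outside $K$ that contains all but $o(n^d)$ sites of $\LL$. Join each of them to the corresponding end of the path by opening $O(w)$ edges that were not prescribed. This costs a factor $e^{-O(w)}$.

On $\cc_n$, let $f$ equal $1$ in $K$, decrease linearly along the path, and vanish elsewhere. Then $D(f)=1/\ell$ and $\sum(f-\bar f)^2\ge c\ell^{d/(d-1)}$. So $\trel\ge c\ell^{(2d-1)/(d-1)}$, which is at least $tn^2$ for large $C_1$.

\medskip
\textbf{Upper bound.}
Let $s=\e\ell_0$ for a small constant $\e$, and put $v=C_2s^{d/(d-1)}$ for a large constant $C_2$. Outside an event of probability $e^{-cs}$, we may assume the following: $\EE\le s$; the event $\UU_n$ occurs; \eqref{eq:weak} holds for $\Omega=Q$ and $t_*$ with a small error; and the second part of Lemma \ref{lem:contact} holds with a large fixed multiple of $s$. We claim that
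\begin{equation}\label{eq:large}
|\partial U|\ge c|U|/n\qquad\text{for all }U\subseteq\LL\text{ with }v\le|U|\le|\LL|/2.
\end{equation}
For $|U|\ge\theta n^d/4$ this follows from \eqref{eq:weak}. For smaller $U$, \eqref{eq:iso} and $|U|\ge v$ force $|\partial U|>s$. Then \eqref{eq:iso} gives $|\partial U|\ge c|U|^{(d-1)/d}\ge c|U|/n$.

Apply \eqref{eq:large} to unions of clusters, adding one cluster at a time. This shows that $|\LL\setminus\cc_n|\le2v$. At most $s$ blocks are not strong. So every $x\in\cc_n$ has more than $v$ sites of $\cc_n$ within distance $Cv^{1/d}\le Cs$. Each of them is joined to $x$ by an open path of length at most $Cs$.

Let $g\ge0$ be supported on at most half of $\cc_n$. Let $\lambda\ge0$ be the least number with $|\{g>\lambda\}|\le v$. For $0\le u<\lambda$, the level set $\{g>u\}$ satisfies \eqref{eq:large}. The usual proof of Cheeger's inequality therefore gives $\sum\min\{g,\lambda\}^2\le Cn^2D(g)$.

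Every site $x$ is joined by an open path of length at most $Cs$ to a site where $g\le\lambda$. By the Cauchy--Schwarz inequality, $(g(x)-\lambda)_+^2\le CsD(g)$. Thus $\sum(g-\lambda)_+^2\le CvsD(g)$.

Apply these bounds to the positive and negative parts of a function with median zero. We get
\[
\trel\le C(n^2+vs)\le C\big(1+\e^{(2d-1)/(d-1)}t\big)n^2.
\]
This is less than $tn^2$ if $\e$ is small and $t\ge t_1$.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:block}}
We use two estimates of Pisztora \cite{pis} and Penrose and Pisztora \cite{pp}. They hold for all $p>p_c$ by \cite{gm}. Consider a cube of side $4w$.
\begin{itemize}
\item With probability at least $1-e^{-cw}$, it has exactly one cluster of diameter at least $w$.
\item With probability at least $1-e^{-c(\delta)w^{d-1}}$, it has a crossing cluster of density at least $\theta-\delta$.
\end{itemize}
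The first estimate is the claim about regular blocks.

Fix a large $\ell$. For $w\ge2\ell$, every site of $\LL$ is connected to distance $\ell$. These events have a finite range of dependence, and their probability tends to $\theta$ as $\ell\to\infty$. By Hoeffding's inequality, each fixed set $S\subseteq B^*$ satisfies $|\LL\cap S|\le\theta|S|+\delta w^d$, except with probability $e^{-c(\delta)w^d}$.

Apply this to $B'$ and $B^*\setminus B'$ for each neighbor $B'$ of $B$. With probability at least $1-e^{-c(\delta)w^{d-1}}$, the crossing cluster then has at least $(\theta-C\delta)|B'|$ sites in each $B'$, and $|\LL\cap B'|\le(\theta+\delta)|B'|$. This proves the claim about typical blocks, and the first condition for strong blocks.

By continuity of $\theta$ above $p_c$, there is $p'\in(p_c,p)$ with $\theta(p')>\frac45\theta$. Let $\mathcal A$ be the increasing event that $B^*$ has a cluster of diameter at least $w$ with at least $\frac34\theta|B'|$ sites in each neighbor $B'$. We have shown that $\P_{p'}(\mathcal A^c)\le e^{-cw^{d-1}}$. By the sprinkling inequality \cite[Theorem 2.45]{grim}, the $\P_p$-probability that closing at most $j$ edges can make $\mathcal A$ fail is at most $(p/(p-p'))^j\,\P_{p'}(\mathcal A^c)$. Take $j=\lfloor c_1w^{d-1}\rfloor$ with $c_1$ small. \qed

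\subsection{Proof of Lemma \ref{lem:contact}}
We follow the renormalization of Antal and Pisztora \cite{ap}. Use blocks of a large constant size $w=K$, and call a block \emph{bad} if it is not good. By Lemma \ref{lem:block} and the finite range of dependence, any $j$ given blocks are all bad with probability at most $\delta^j$, where $\delta\to0$ as $K\to\infty$.

Connectivity of blocks refers to the neighbor relation. At most $C^j$ connected sets of $j$ blocks contain a given block. We also use boundary connectivity \cite{timar}: if $S$ is a connected set of blocks and $H$ is a component of its complement, then the blocks of $H$ that neighbor $S$ form a connected set.

\medskip
1. Consider an edge counted by $X_n$. By \eqref{eq:glue}, one of its endpoints lies in a bad block. Let $S$ be the component of bad blocks containing that block. Suppose that $|S|<(\log n)^2$. Let $H$ be the component of the complement of $S$ that contains all blocks outside the bounding box of $S$. Both clusters leave this bounding box, so each visits a block of $H$ that neighbors $S$. These blocks are good and form a connected set. By \eqref{eq:glue} the two clusters coincide, which is a contradiction.

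Thus $X_n\le CK^dY$, where $Y$ is the number of blocks in bad components of size at least $(\log n)^2$. A set of $j$ blocks whose components are all this large can be chosen in at most $(2C)^jn^{dj/(\log n)^2}$ ways. So $\P(Y=j)\le e^{-j}$ for all $j\ge1$ if $K$ is large. Since $Y=0$ or $Y\ge(\log n)^2$, we get $\E e^{Y/2}\le2$ for large $n$.

\medskip
2. For large $K$, with probability at least $1-e^{-s}$, there is no connected set of at least $2s$ blocks of which at least half are bad. Assume this, and let $x,y$ be as in the statement. Join their blocks by a chain of at most $s$ neighboring blocks. Let $S$ consist of this chain and all bad components that neighbor it. Then $|S|<2s$, and every neighbor of $S$ outside $S$ is good.

Take an open path from $x$ to $y$. Each of its excursions into a component $H$ of the complement of $S$ starts and ends in blocks of $H$ that neighbor $S$. By boundary connectivity and \eqref{eq:glue}, we can reroute the excursion through the cubes $B^*$ of such blocks. So $x$ and $y$ are connected within a set of at most $CK^ds$ sites. \qed

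\begin{thebibliography}{99}
\bibitem{acc} K. Alexander, J. T. Chayes and L. Chayes. The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation. \emph{Comm. Math. Phys.} 131 (1990).
\bibitem{ap} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. \emph{Ann. Probab.} 24 (1996).
\bibitem{barlow} M. T. Barlow. Random walks on supercritical percolation clusters. \emph{Ann. Probab.} 32 (2004).
\bibitem{bm} I. Benjamini and E. Mossel. On the mixing time of a simple random walk on the super critical percolation cluster. \emph{Probab. Theory Related Fields} 125 (2003).
\bibitem{blpr} M. Biskup, O. Louidor, E. B. Procaccia and R. Rosenthal. Isoperimetry in two-dimensional percolation. \emph{Comm. Pure Appl. Math.} 68 (2015).
\bibitem{bcg} A. Braides, S. Conti and A. Garroni. Density of polyhedral partitions. \emph{Calc. Var. Partial Differential Equations} 56 (2017).
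\bibitem{cerf1} R. Cerf. Large deviations for three dimensional supercritical percolation. \emph{Ast\'erisque} 267 (2000).
\bibitem{cerf} R. Cerf. \emph{The Wulff Crystal in Ising and Percolation Models}. Lecture Notes in Math. 1878, Springer, 2006.
\bibitem{cp} R. Cerf and A. Pisztora. Phase coexistence in Ising, Potts and percolation models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37 (2001).
\bibitem{ct} R. Cerf and M. Th\'eret. Lower large deviations for the maximal flow through a domain of $\R^d$ in first passage percolation. \emph{Probab. Theory Related Fields} 150 (2011).
\bibitem{dembin} B. Dembin. Existence of the anchored isoperimetric profile in supercritical bond percolation in dimension two and higher. arXiv:1810.11239.
\bibitem{dt} B. Dembin and M. Th\'eret. Large deviation principle for the cutsets and lower large deviation principle for the maximal flow in first passage percolation. Preprint, 2021.
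\bibitem{anch} S. Diskin, L. Lichev, R. Ramanan Radhakrishnan, B. Sudakov and L. Verhoeven. Anchored isoperimetry in percolation. arXiv:2610.38941.
\bibitem{gold} J. Gold. Isoperimetry in supercritical bond percolation in dimensions three and higher. arXiv:1602.05598.
\bibitem{gold2} J. Gold. Intrinsic isoperimetry of the giant component of supercritical bond percolation in dimension two. arXiv:1611.00351.
\bibitem{grim} G. Grimmett. \emph{Percolation}, 2nd ed. Springer, 1999.
\bibitem{gm} G. Grimmett and J. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).
\bibitem{hn} C. Hirsch and K. Nam. Large deviations for the isoperimetric constant in 2D percolation. arXiv preprint, 2023.
\bibitem{maggi} F. Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge Univ. Press, 2012.
\bibitem{mr} P. Mathieu and E. Remy. Isoperimetry and heat kernel decay on percolation clusters. \emph{Ann. Probab.} 32 (2004).
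\bibitem{pp} M. Penrose and A. Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996).
\bibitem{pete} G. Pete. A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion. \emph{Electron. Commun. Probab.} 13 (2008).
\bibitem{pis} A. Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{pr} E. B. Procaccia and R. Rosenthal. Concentration estimates for the isoperimetric constant of the super critical percolation cluster. arXiv:1110.6006.
\bibitem{rt} R. Rossignol and M. Th\'eret. Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).
\bibitem{sw} T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. \emph{Proc. SODA} (2019).
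\bibitem{theret} M. Th\'eret. Upper large deviations for maximal flows through a tilted cylinder. \emph{ESAIM Probab. Stat.} 18 (2014).
\bibitem{timar} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).
\bibitem{zhang} Y. Zhang. Limit theorems for maximum flows on a lattice. \emph{Probab. Theory Related Fields} 171 (2018).
\end{thebibliography}

\end{document}
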